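\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
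\newcommand{\lFan}{\mathbf{lFan}}
\newcommand{\lSpc}{\mathbf{lSpc}}
\newcommand{\Blow}{\mathrm{Bl}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{A short construction of blow-ups of divided log spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Park proved that a closed immersion of log smooth divided log spaces has a blow-up, which is again log smooth.
We give a shorter proof in the same generality, starting from the definitions.
The blow-up is defined by one colimit of sheaves, so no gluing data are needed.
The local analysis uses infinitesimal lifting in place of charts for log smooth morphisms.
\end{abstract}

\maketitle

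\section{Introduction}

The blow-up of a scheme $X$ along a closed subscheme $Z$ is final among the $X$-schemes on which $Z$ becomes an effective Cartier divisor, and it is built from the ideal of $Z$.
A closed immersion of log schemes need not be strict, and then no ideal describes it.
Park \cite{Park} overcame this by passing to \emph{divided log spaces}, which are certain sheaves for a topology in which log blow-ups are covers.

His main result \cite[Theorem 9.12]{Park} is the following.
\emph{If $\cZ\to\cX$ is a closed immersion of divided log spaces that are log smooth over a divided log space $\cS$, then $\Blow_{\cZ}\cX$ exists and is log smooth over $\cS$.}
It underlies the Gysin isomorphisms of \cite{Gysin}.
This article gives a simpler proof of that result, which appears below as Theorem \ref{main}.
We take the definitions from \cite{Park} and use none of its results.
The simplification has three sources.

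First, the construction in \cite{Park} covers $\cX$ by open subspaces, blows up these and their overlaps, and glues by means of a theory of Zariski equivalence relations.
We take the colimit of all sheaves over $\cX$ on which $\cZ$ becomes an effective log Cartier divisor.
Base change to an atlas is a right adjoint and hence a final functor, and this computes the colimit over the atlas in one line.

Second, the strict case is treated in \cite{Park} through the chart theorem for log smooth morphisms.
That theorem is \'etale local, so it brings with it the descent theorem of \cite{INT} and a comparison of Zariski and \'etale log structures.
We pull back the blow-up of the origin in $\A^r$.
The one point to check is that a coordinate is a nonzerodivisor, and this follows from the lifting property and Krull's intersection theorem.

Third, the reduction to the strict case in \cite{Park} combines an exactification theorem for general morphisms with a study of exact monomorphisms.
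We make a monomorphism strict directly, by cutting a fan with finitely many hyperplanes.
Exact morphisms play no role.

\subsection*{Organization of the article}

Sections \ref{topology} and \ref{rep} explain how to pass between sheaves and log schemes by subdividing.
Section \ref{spaces} recalls divided log spaces.

Section \ref{complement} gives a short construction of open complements.
It is not used later, but it is the other ingredient of the deformation to the normal cone.
Section \ref{blowup} proves the theorem.

The two appendices concern log schemes only and do not depend on the results of the other sections.
They contain the third and the second argument described above.

\subsection*{Related work}

The proof in \cite{Park} is the only earlier one that we know.
Most statements of Sections \ref{topology}--\ref{complement}, as well as Lemma \ref{chart} and Propositions \ref{strict} and \ref{strictblowup}, have counterparts there.
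Lemma \ref{localfinal} follows the argument of \cite[Lemma 9.10]{Park}.

For log \'etale monomorphisms, Proposition \ref{strict} goes back to Binda--Park--{\O}stv{\ae}r \cite[Proposition A.11.5]{BPO}.
Its subdivision step is close to \cite[Proposition 2.3.12]{IKNU}.
Monomorphisms of log schemes were studied by Mochizuki \cite{Moc}, and topologies generated by log modifications by Hu--Schimpf \cite{HS}.
The compatibility of suitable blow-ups with log smooth morphisms is also familiar from logarithmic resolution of singularities \cite{Tem}.

The proof of Lemma \ref{nzd} is suggested by the uniqueness of log smooth liftings in the affine case \cite[Proposition 3.14]{Kato}.
Obtaining a final object as the colimit of all objects is a standard device, see \cite[X.1]{Mac} for the dual form.

\subsection*{Notation and conventions}

Log schemes are fs and carry Zariski log structures, and their fiber products are formed in the fs category.
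We write $\ul{X}$ for the underlying scheme of $X$.
Affine spaces have the trivial log structure.
Open immersions are strict.
A \emph{Zariski cover} is a surjection $\amalg_i U_i\to X$ formed from finitely many open immersions.
A \emph{closed immersion} is a morphism $i\colon Z\to X$ such that $\ul{i}$ is a closed immersion and $i^*\cM_X\to\cM_Z$ is surjective; it is in particular a monomorphism.
The base $B$ is a noetherian log scheme of finite Krull dimension.
Sheaves are taken in a universe in which our site is small.

We use the following textbook facts.
\begin{enumerate}
\item[(F1)] The morphism $\ul{X\times_SY}\to\ul{X}\times_{\ul{S}}\ul{Y}$ is finite. It is an isomorphism if $X\to S$ is strict \cite[III.2.1]{Ogus}.
\item[(F2)] Let $M$ be a lattice, and let $M\to\cM_{Y,y}^{\gp}$ induce a surjection onto $\ol{\cM}_{Y,y}^{\gp}$. Then the preimage $P$ of $\cM_{Y,y}$ is fs, and $P\to\cM_{Y,y}$ extends to a chart near $y$ (\cite[Lemma 2.10]{Kato}, \cite[II.2]{Ogus}).
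\item[(F3)] Log smooth means locally of finite presentation with the local lifting property for strict nilpotent thickenings. For affine thickenings, lifts exist globally. A strict morphism is log smooth (resp.\ log \'etale) exactly when its underlying morphism is smooth (resp.\ \'etale) \cite[IV.3.1]{Ogus}.
\item[(F4)] Let $X$ be log smooth over $S$. Then $\Omega^1_{X/S}$ is locally free of finite rank. If a strict closed subscheme $Z$ with ideal $\cI$ is log smooth over $S$, then $\cI/\cI^2\to\Omega^1_{X/S}|_Z$ is locally a split injection. An $S$-morphism $f\colon X\to Y$ is log smooth if $f^*\Omega^1_{Y/S}\to\Omega^1_{X/S}$ is locally a split injection and $Y$ is log smooth over $S$ (\cite[IV.3.2]{Ogus}, \cite[Proposition 3.12]{Kato}).
\end{enumerate}

Fans are finite.
For a fan $\Sigma$ with character lattice $M$, the toric log scheme $\T_\Sigma$ over $\Z$ is covered by the $\T_\sigma:=\Spec\Z[\sigma^\vee\cap M]$ with $\sigma\in\Sigma$, each having the chart $\sigma^\vee\cap M$.
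This gives its functor of points.
\begin{enumerate}
\item[(F5)] A morphism $Y\to\T_\Sigma$ is a homomorphism $M\to\Gamma(Y,\cM_Y^{\gp})$ that, for each $y\in Y$, sends $\sigma^\vee\cap M$ into $\cM_{Y,y}$ for some $\sigma\in\Sigma$.
\end{enumerate}
Given $Y\to\T_\Sigma$ and a subdivision $\Sigma'$ of $\Sigma$, put $Y_{\Sigma'}:=Y\times_{\T_\Sigma}\T_{\Sigma'}$.
The projection $Y_{\Sigma'}\to Y$ is of finite type, and (F5) shows that it is a log \'etale monomorphism.
It is also surjective, for every $Y$.
Indeed, each point of $Y$ is the image of a standard log point.
The latter determines a lattice point of $|\Sigma|=|\Sigma'|$, so it lifts to $\T_{\Sigma'}$.

\section{Dividing Zariski sheaves}\label{topology}

Every cover that we need can be refined by first subdividing and then taking open subsets.
This makes sheafification explicit.

\begin{definition}
A \emph{fan chart} of a log scheme $T$ is a strict morphism $T\to\T_\Sigma$.
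Let $\lFan/B$ be the category of noetherian log schemes of finite Krull dimension over $B$ that admit a fan chart.
Finite disjoint unions of such log schemes, which are allowed in \cite[Definition 2.5]{Park}, give nothing new, since the product of the fans provides a chart.

Once a fan chart of $T$ is chosen, we call the $T_{\Sigma'}$ the \emph{subdivisions of $T$}.
They have fan charts $\Sigma'$, and any two have a common subdivision.
If $V\to T$ is strict, we give $V$ the induced chart.
The subdivisions of $V$ are then the pullbacks of those of $T$.
\end{definition}

The statements below hold for every choice of fan chart.

\begin{definition}
A \emph{dividing Zariski covering family} is a finite family of quasi-compact log \'etale monomorphisms $Y_i\to T$ that is jointly surjective after every base change.
These families induce a topology on $\lFan/B$, and \emph{sheaf} always refers to this topology.
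For a log scheme $X$ over $B$, we write $h_X$ for the sheafification of $\Hom_B(-,X)$.
\end{definition}

The functor $h$ preserves fiber products, because sheafification does.
For any $Y\to\T_\Sigma$ with $Y$ over $B$, we have $h_{Y_{\Sigma'}}=h_Y$, because $Y_{\Sigma'}\to Y$ is a covering monomorphism.

\begin{proposition}\label{hom}
Let $T\in\lFan/B$.
\begin{enumerate}
\item A sieve on $T$ is covering if and only if it contains a finite open cover of a subdivision of $T$.
\item For every log scheme $X$ over $B$, we have
\[
h_X(T)=\colim_{T'}\Hom_B(T',X),
\]
a filtered colimit over the subdivisions $T'$ of $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A finite open cover of a subdivision is a covering family.
Conversely, by Corollary \ref{immersion}, a covering family pulls back to an open cover of some subdivision.

(2) Let $F$ be a presheaf satisfying Zariski descent, such as $\Hom_B(-,X)$.
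For open subsets $U_1,U_2$ of a subdivision $T'$, we have $U_1\times_TU_2=U_1\cap U_2$.
So by (1), the plus construction is
\[
F^+(T)=\colim_{T'}F(T').
\]
Thus $F^+$ is invariant under subdivision.
It satisfies Zariski descent, since a fan chart restricts to open subsets and filtered colimits commute with finite limits.
The same formula applied to $F^+$ gives $F^{++}=F^+$, so $F^+$ is the sheafification.
\end{proof}

In other words, a morphism $h_T\to h_X$ comes from a morphism of log schemes after subdividing $T$, and any two choices agree after subdividing again.

\begin{lemma}\label{equal}
Let $Z_1,Z_2$ be strict closed subschemes of $T\in\lFan/B$.
If $h_{Z_1}=h_{Z_2}$ in $h_T$, then $Z_1$ and $Z_2$ have the same pullback to some subdivision of $T$.
\end{lemma}

\begin{proof}
By Proposition \ref{hom}(2), the morphism $Z_1\times_TT'\to T$ factors through $Z_2$ for all sufficiently fine $T'$.
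So $Z_1\times_TT'\subset Z_2\times_TT'$.
The reverse inclusion follows by symmetry.
\end{proof}

\section{Models of representable morphisms}\label{rep}

We now realize morphisms of sheaves by log schemes over a subdivision of the target.

\begin{definition}
Let $\cP$ be a class of morphisms in $\lFan/B$.
A morphism of sheaves $\cF\to\cG$ is a \emph{representable $\cP$-morphism} if each base change $\cF\times_{\cG}h_T\to h_T$ with $T\in\lFan/B$ is isomorphic, as an arrow, to $h_g$ for some $g\in\cP$.
This property is stable under base change.

A \emph{$\cP$-model} of $\cF\to h_T$ is a morphism $V\to T'$ in $\cP$, where $T'$ is a subdivision of $T$, together with an isomorphism $h_V\simeq\cF$ over $h_{T'}=h_T$.
\end{definition}

Representable Zariski covers are epimorphisms, and representable closed immersions and representable strict immersions are monomorphisms.
Indeed, both properties can be tested over the $h_T$.

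\begin{lemma}\label{model}
Let $\cP$ be the class of open immersions, strict closed immersions, strict immersions, Zariski covers, or log smooth morphisms in $\lFan/B$.
\begin{enumerate}
\item If $g\in\cP$, then $h_g$ is a representable $\cP$-morphism.
\item Every representable $\cP$-morphism $\cF\to h_T$ with $T\in\lFan/B$ has a $\cP$-model.
\item Representable $\cP$-morphisms are stable under composition.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1) and (2), it is enough to find a $\cP$-model of $h_V\times_{h_U}h_T\to h_T$, where $V\to U$ is in $\cP$ and $h_T\to h_U$ is arbitrary.
The latter morphism comes from some $T'\to U$.
Put $W:=V\times_UT'$, which is of finite type over $T'$.
In the four strict cases, $W$ has a fan chart, and $W\to T'$ is a model.
In the log smooth case, consider the monomorphism $W\to V\times_{\Spec\Z}T'$.
Its target has a fan chart $\Delta$, the product of the two fans.
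By Proposition \ref{strict}, some $W_{\Delta'}$ has a fan chart, and $W_{\Delta'}\to T'$ is a model.

For (3), consider representable $\cP$-morphisms $\cF\to\cG\to h_T$.
Choose a model $V\to T'$ of $\cG\to h_T$, and then a model $W\to V'$ of $\cF\to h_V$.
In the log smooth case, $W\to V'\to V\to T'$ is a model of the composite.
In the strict cases, $V'=V\times_{T'}T''$ for a subdivision $T''$ of $T'$, and $W\to V'\to T''$ is a model.
\end{proof}

\begin{lemma}\label{descent}
A morphism of sheaves $\cF\to\cG$ is a representable strict closed immersion if its base change along some epimorphism $\cG'\to\cG$ is one.
\end{lemma}

\begin{proof}
We may assume $\cG=h_T$.
Then $\cF$ is a subsheaf of $h_T$, since being a monomorphism is a local property.
After subdividing $T$, there is a finite open cover $\{U_i\}$ of $T$ such that each $h_{U_i}\to h_T$ lifts to $\cG'$.
Subdividing further, we have $\cF\cap h_{U_i}=h_{Z_i}$ for strict closed subschemes $Z_i\subset U_i$, by Lemma \ref{model}(2).
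By Lemma \ref{equal}, one more subdivision makes $Z_i$ and $Z_j$ agree on $U_i\cap U_j$ for all $i,j$.
They then define a strict closed subscheme $Z\subset T$.
The subsheaves $\cF$ and $h_Z$ agree over every $U_i$, so they are equal.
\end{proof}

\begin{lemma}\label{retract}
Let $Z\to S$ be a morphism in $\lFan/B$.
Suppose that there is an epimorphism $\cF\to h_Z$ such that $\cF\to h_S$ is a representable log smooth morphism.
Then some subdivision of $Z$ is log smooth over $S$.
\end{lemma}

\begin{proof}
By Lemma \ref{model}(2), we have $\cF=h_W$ with $W\in\lFan/B$ log smooth over $S$.
After subdividing $W$, the epimorphism comes from an $S$-morphism $W\to Z$.
By Proposition \ref{hom}(1), some subdivision of $Z$ is covered by open subsets $U$ such that $U\to Z$ lifts to $W$.

Such a $U$ is a retract over $S$ of $W\times_ZU$, which is log \'etale over $W$ and hence log smooth over $S$.
A retract inherits the lifting property.
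It is also of finite type over $S$, because a section of a morphism of schemes is an immersion.
So $U$ is log smooth over $S$.
\end{proof}

\section{Divided log spaces}\label{spaces}

We recall \cite[Definitions 4.1 and 6.1]{Park} and record three consequences.

\begin{definition}
An \emph{atlas} of a sheaf $\cX$ is a representable Zariski cover $h_X\to\cX$ with $X\in\lFan/B$.
A \emph{divided log space} is a sheaf that has an atlas and whose diagonal is a representable strict immersion.
These form a full subcategory $\lSpc/B$ of the category of sheaves.

A morphism $f\colon\cY\to\cX$ in $\lSpc/B$ is \emph{log smooth} if $fu$ is a representable log smooth morphism for some representable Zariski cover $u\colon\cU\to\cY$ in $\lSpc/B$.
\emph{Closed immersions} and \emph{open immersions} in $\lSpc/B$ are defined in the same way.
\end{definition}

\begin{proposition}\label{basicspaces}
\leavevmode
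\begin{enumerate}
\item If $X\in\lFan/B$, then $h_X\in\lSpc/B$.
\item If $\cY\to\cX$ is a representable strict immersion and $\cX\in\lSpc/B$, then $\cY\in\lSpc/B$.
\item Every closed immersion in $\lSpc/B$ is a representable strict closed immersion.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The identity is an atlas.
The diagonal $X\to X\times_BX$ is a section of a projection, so it is a monomorphism whose underlying morphism is an immersion.
Any $h_T\to h_{X\times_BX}$ comes from a morphism of log schemes after subdividing $T$, and then Corollary \ref{immersion} applies.

(2) Since $\cY$ is a subsheaf, its diagonal is a base change of that of $\cX$.
An atlas of $\cX$ pulls back to an atlas of $\cY$.

(3) By Corollary \ref{immersion}, a closed immersion in $\lFan/B$ becomes a strict closed immersion after subdividing its target.
So, with $f$ and $u$ as in the definition, $fu$ is a representable strict closed immersion.
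Then the epimorphism of sheaves $u$ is also a monomorphism, and hence an isomorphism.
\end{proof}

\section{Open complements}\label{complement}

The complement of a subsheaf always exists as a sheaf, so we only have to identify it.
This recovers \cite[Theorem 8.6]{Park}.

\begin{theorem}
Let $\cZ\to\cX$ be a closed immersion in $\lSpc/B$.
Among the divided log spaces $\cY$ over $\cX$ with $\cZ\times_{\cX}\cY=\emptyset$, there is a final one, and its morphism to $\cX$ is an open immersion.
\end{theorem}

\begin{proof}
Let $\cU\subset\cX$ consist of the sections $h_T\to\cX$ with $\cZ\times_{\cX}h_T=\emptyset$.
Emptiness is a local condition.
So $\cU$ is a subsheaf, and a morphism of sheaves $\cY\to\cX$ factors through $\cU$ exactly when $\cZ\times_{\cX}\cY=\emptyset$.

Given $h_T\to\cX$, subdivide $T$ so that $\cZ\times_{\cX}h_T=h_Z$ with $Z\subset T$ strict closed.
For $Y\to T$ in $\lFan/B$, the sheaf $h_{Z\times_TY}$ is empty exactly when $Z\times_TY$ is, since covering families are surjective.
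With Proposition \ref{hom}(2), this gives $\cU\times_{\cX}h_T=h_{T-Z}$.
Thus $\cU\to\cX$ is a representable open immersion, and $\cU\in\lSpc/B$ by Proposition \ref{basicspaces}(2).
\end{proof}

\section{Blow-ups as colimits}\label{blowup}

In this section $\cZ\to\cX$ is a closed immersion in $\lSpc/B$.
We formulate the universal property of the blow-up for arbitrary sheaves, where colimits are available.
Only at the end do we check that the solution is a divided log space.

\begin{definition}
A strict closed subscheme $D\subset Y$ is an \emph{effective log Cartier divisor} if its pullback to every log smooth $Y$-scheme is an effective Cartier divisor on the underlying scheme.

Call a sheaf over $\cX$ \emph{basic} if it has the form $h_Y$ with $Y\in\lFan/B$, where the subsheaf $\cZ\times_{\cX}h_Y$ equals $h_D$ for an effective log Cartier divisor $D\subset Y$.
Call a sheaf over $\cX$ \emph{admissible} if it has a representable Zariski cover by a basic sheaf.

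The \emph{blow-up} $\Blow_{\cZ}\cX$ is a final object of the category of admissible divided log spaces over $\cX$.
\end{definition}

For $\cY\in\lSpc/B$ over $\cX$, admissibility says precisely that $\cZ\times_{\cX}\cY$ is an effective log Cartier divisor on $\cY$ in the sense of \cite[Definition 9.3]{Park}.
So this is the blow-up of \cite[Definition 9.6]{Park}.

\begin{lemma}\label{cover}
Let $\cY_1\to\cY$ be a representable Zariski cover of sheaves over $\cX$.
If $\cY$ is basic (resp.\ admissible), then so is $\cY_1$.
\end{lemma}

\begin{proof}
Suppose that $\cY=h_Y$ is basic with divisor $D$, and take a model $V\to Y'$ of $\cY_1\to h_Y$.
Then $V\to Y$ is log smooth, so $D\times_YV$ is an effective log Cartier divisor, and $\cY_1=h_V$ is basic.
If $\cY$ is admissible with basic cover $h_Y$, it follows that $h_Y\times_{\cY}\cY_1$ is a basic cover of $\cY_1$.
\end{proof}

\begin{lemma}\label{chart}
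Suppose that $\cX\to\cS$ and the composite $\cZ\to\cS$ are log smooth morphisms in $\lSpc/B$.
Then there are atlases $h_S\to\cS$ and $h_X\to\cX$, a morphism $X\to S$ compatible with them, and a strict closed subscheme $Z\subset X$ with $\cZ\times_{\cX}h_X=h_Z$, such that $X$ and $Z$ are log smooth over $S$.
\end{lemma}

\begin{proof}
Choose an atlas $h_S\to\cS$.
Choose representable Zariski covers $\cU\to\cX$ and $\cV\to\cZ$ whose composites to $\cS$ are representable log smooth morphisms.
We use Lemma \ref{model} throughout.

After subdividing $S$, we have $\cU\times_{\cS}h_S=h_X$ with $X\to S$ log smooth in $\lFan/B$.
The composite $h_X\to\cU\to\cX$ is an atlas.
After subdividing $X$, we have $\cZ\times_{\cX}h_X=h_Z$ with $Z\subset X$ strict closed, by Proposition \ref{basicspaces}(3).

The morphism $\cV\times_{\cX}h_X\to h_Z$ is an epimorphism.
Its composite to $h_S$ factors as
\[
\cV\times_{\cX}\cU\times_{\cS}h_S\to\cV\times_{\cS}h_S\to h_S.
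\]
These arrows are base changes of $\cU\to\cX$ and $\cV\to\cS$, so the composite is a representable log smooth morphism.
By Lemma \ref{retract}, a subdivision of $Z$ is log smooth over $S$.
It is the pullback of a subdivision of $X$, by which we replace $X$.
\end{proof}

\begin{lemma}\label{localfinal}
In the situation of Lemma \ref{chart}, put $\wt{X}:=\Blow_{\ul{Z}}\ul{X}\times_{\ul{X}}X$.
Then $h_{\wt{X}}$ is final among the sheaves over $h_X$ that are admissible over $\cX$.
\end{lemma}

\begin{proof}
Since $\wt{X}$ is strict and of finite type over $X$, it lies in $\lFan/B$.
By Proposition \ref{strictblowup}, $h_{\wt{X}}$ is basic.

Let $h_Y\to h_X$ be basic with divisor $D$.
After subdividing $Y$, the morphism comes from $Y\to X$, and $D=Z\times_XY$ by Lemma \ref{equal}.
Every subdivision $Y'$ is log smooth over $Y$, so $\ul{Z}$ pulls back to an effective Cartier divisor on $\ul{Y'}$.
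As $\wt{X}\to X$ is strict, the universal property of $\Blow_{\ul{Z}}\ul{X}$ shows that $\Hom_X(Y',\wt{X})$ has one element.
By Proposition \ref{hom}(2), so does
\[
\Hom_{h_X}(h_Y,h_{\wt{X}})=\colim_{Y'}\Hom_X(Y',\wt{X}).
\]

An admissible $\cY$ with basic cover $h_Y$ is the coequalizer of $h_Y\times_{\cY}h_Y\rightrightarrows h_Y$.
Both terms are basic by Lemma \ref{cover}.
So $\Hom_{h_X}(\cY,h_{\wt{X}})$ has one element as well.
\end{proof}

\begin{theorem}\label{main}
Let $\cS\in\lSpc/B$, and let $\cZ\to\cX$ be a closed immersion of divided log spaces that are log smooth over $\cS$.
Then $\Blow_{\cZ}\cX$ exists and is log smooth over $\cS$.
\end{theorem}

\begin{proof}
Let $\cC$ be the category of admissible sheaves over $\cX$.
It is essentially small, since its objects are quotients of sheaves $h_Y$.
Define a sheaf over $\cX$ by
\[
\cB:=\colim_{\cY\in\cC}\cY.
\]

Choose $Z\subset X\to S$ as in Lemma \ref{chart}.
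Let $\cC'$ be the category of sheaves over $h_X$ that are admissible over $\cX$.
By Lemma \ref{cover}, $\cY\mapsto\cY\times_{\cX}h_X$ is a functor $R\colon\cC\to\cC'$.
It is right adjoint to the forgetful functor, so each comma category $\cY'\downarrow R$ has an initial object.
Hence $R$ is final, and restriction along $R$ does not change colimits \cite[IX.3]{Mac}.
Since colimits of sheaves commute with base change, we obtain isomorphisms over $h_X$
\begin{equation}\label{key}
\cB\times_{\cX}h_X
\simeq\colim_{\cY\in\cC}(\cY\times_{\cX}h_X)
\simeq\colim_{\cY'\in\cC'}\cY'
\simeq h_{\wt{X}},
\end{equation}
the last by Lemma \ref{localfinal}.
In particular, $h_{\wt{X}}\to\cB$ is an atlas, and $\cB$ is admissible.

Every $\cY\in\cC$ has a morphism to $\cB$ over $\cX$ by construction.
Two such morphisms agree after base change to $h_X$, by \eqref{key} and Lemma \ref{localfinal}.
They are equal because $h_X\to\cX$ is an epimorphism.
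So $\cB$ is final in $\cC$.

Next, factor the diagonal of $\cB$ as
\[
\cB\to\cB\times_{\cX}\cB\to\cB\times\cB.
\]
The second arrow is a base change of the diagonal of $\cX$.
By \eqref{key}, the base change of the first arrow to $h_X$ comes from $\wt{X}\to\wt{X}\times_X\wt{X}$.
This is a strict closed immersion in $\lFan/B$, because $\wt{X}\to X$ is strict, separated, and of finite type.
By Lemmas \ref{model} and \ref{descent}, the diagonal of $\cB$ is a representable strict immersion.
So $\cB\in\lSpc/B$, and therefore $\cB=\Blow_{\cZ}\cX$.

Finally, $\wt{X}\to S$ is log smooth by Proposition \ref{strictblowup}.
So $h_{\wt{X}}\to h_S\to\cS$ is a representable log smooth morphism by Lemma \ref{model}.
The atlas $h_{\wt{X}}\to\cB$ lies in $\lSpc/B$ by Proposition \ref{basicspaces}(1), and it shows that $\cB\to\cS$ is log smooth.
\end{proof}

\appendix

\section{Monomorphisms and subdivisions}

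\begin{proposition}\label{strict}
Let $f\colon Y\to X$ be a monomorphism of log schemes, where $Y$ is quasi-compact and $X$ has a fan chart $\Sigma$.
Then $Y_{\Sigma'}\to X_{\Sigma'}$ is strict for some subdivision $\Sigma'$ of $\Sigma$.
\end{proposition}

\begin{proof}
Let $M$ be the character lattice of $\Sigma$.
Fix $y\in Y$, and put $Q:=\ol{\cM}_{Y,y}$ and $C:=\coker(M\to Q^{\gp})$.
We first show $C=0$.

Let $a\colon T\to Y$ be the strict morphism with underlying morphism
\[
\Spec k(y)[C]\to\Spec k(y)\to\ul{Y}.
\]
Let $\chi$ be the composite $\cM_T\to Q\to C\to\cO_T^*$, where $Q$ and $C$ are viewed as constant sheaves.
A germ of $\cM_T$ either is a unit, in which case $\chi$ sends it to $1$, or maps to $0$ in $\cO_T$.
So $m\mapsto\chi(m)m$ defines an endomorphism $\theta$ of $T$ that is the identity on $\ul{T}$.
Since $M$ surjects onto $\ol{\cM}_{X,f(y)}^{\gp}$, we have $fa\theta=fa$, and hence $a\theta=a$.
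As $\cM_T$ is integral, this forces $Q\to C\subset k(y)[C]^*$ to be trivial.
Thus $C=0$.

The preimage of $Q$ in $M$ is therefore an fs monoid that generates $M$.
Write it as $\tau^\vee\cap M$ for a strongly convex rational cone $\tau$.
If $y$ maps into $\T_\sigma$, then $\tau\subset\sigma$.
By (F2) and (F5), near $y$ the morphism $Y\to\T_\Sigma$ factors through a strict morphism to $\T_\tau$.
By quasi-compactness, we get a finite open cover $\{U_i\}$ of $Y$ and strict morphisms $U_i\to\T_{\tau_i}$ over $\T_\Sigma$.

Choose finitely many generators $m$ of each $\tau_i^\vee\cap M$, and let $\Sigma'$ be obtained by cutting $\Sigma$ along all the hyperplanes $m^\perp$.
On a cone $\sigma'\in\Sigma'$, each $m$ is either nonnegative or nonpositive.
So $\tau_i\cap\sigma'$ is a face of $\sigma'$, and by (F5),
\[
\T_{\tau_i}\times_{\T_\Sigma}\T_{\sigma'}=\T_{\tau_i\cap\sigma'}
\]
is open in $\T_{\sigma'}$.
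Hence each $(U_i)_{\Sigma'}$ is strict over $\T_{\Sigma'}$.
So is $X_{\Sigma'}$, and the claim follows.
\end{proof}

\begin{corollary}\label{immersion}
Let $f\colon Y\to X$ be a monomorphism of log schemes.
Let $T\to X$ be a morphism, where $T$ is noetherian with a fan chart $\Sigma$.
Suppose that $f$ is quasi-compact and log \'etale (resp.\ $\ul{f}$ is an immersion, resp.\ $\ul{f}$ is a closed immersion).
Then for some subdivision $\Sigma'$, the morphism $Y\times_XT_{\Sigma'}\to T_{\Sigma'}$ is an open immersion (resp.\ a strict immersion, resp.\ a strict closed immersion).
\end{corollary}

\begin{proof}
By (F1), $W:=Y\times_XT$ is quasi-compact.
By Proposition \ref{strict}, we may assume that $W\to T$ is strict.
Then $\ul{W}\to\ul{T}$ is a monomorphism of schemes, by (F1) applied to its diagonal.
In the first case it is an \'etale monomorphism, hence an open immersion \cite[17.9.1]{EGA}.
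In the other cases, $\ul{W}\to\ul{Y}\times_{\ul{X}}\ul{T}$ is a finite monomorphism, hence a closed immersion \cite[18.12.6]{EGA}.
Compose it with the base change of $\ul{f}$.
\end{proof}

\section{Blow-ups along strict log smooth centers}

\begin{lemma}\label{nzd}
Let $S$ be a noetherian log scheme, and let $Y\to S\times\A^1$ be log smooth.
Then the coordinate $t$ of $\A^1$ is a nonzerodivisor in $\cO_Y$.
\end{lemma}

\begin{proof}
We may assume $\ul{Y}=\Spec A$, and then $A$ is noetherian.
Let $Y_0\subset Y$ be the strict closed subscheme $t=0$.
For $n\geq0$, map its thickening $Y_0\times\Spec\Z[\epsilon]/(\epsilon^{n+2})$ to $S\times\A^1$ by $Y_0\to S$ and $t\mapsto\epsilon$.
By (F3), the inclusion $Y_0\to Y$ extends to this thickening over $S\times\A^1$.
We get a ring homomorphism
\[
\varphi_n\colon A\to(A/tA)[\epsilon]/(\epsilon^{n+2})
\]
that sends $t$ to $\epsilon$ and reduces modulo $\epsilon$ to the quotient map $b\mapsto\ol{b}$.

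Suppose $ta=0$.
If $a=t^nb$, then $0=\varphi_n(t^{n+1}b)=\epsilon^{n+1}\ol{b}$, so $b\in tA$.
By induction, $a\in\bigcap_nt^nA$.
Krull's intersection theorem gives $c\in A$ with $(1+ct)a=0$.
Since $ta=0$, this says $a=0$.
\end{proof}

\begin{proposition}\label{strictblowup}
Let $Z\subset X$ be a strict closed immersion of log schemes that are log smooth over a noetherian log scheme $S$.
Then $\wt{X}:=\Blow_{\ul{Z}}\ul{X}\times_{\ul{X}}X$ is log smooth over $S$, and $Z\times_X\wt{X}$ is an effective log Cartier divisor on $\wt{X}$.
\end{proposition}

\begin{proof}
Both claims are Zariski local on $X$, and they are clear away from $Z$.
Near $z\in Z$, choose generators $t_1,\ldots,t_r$ of the ideal $\cI$ of $Z$ that give a basis of $\cI\otimes k(z)$.
By (F4), the $dt_i$ are linearly independent at $z$, so they are part of a basis of $\Omega^1_{X/S}$ near $z$.
After shrinking $X$, (F4) shows that
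\[
(t_1,\ldots,t_r)\colon X\to S\times\A^r
\]
is log smooth.
The preimage of the origin is $Z$.

Put $P:=X\times_{\A^r}\Blow_0\A^r$ and $E:=Z\times_XP$.
The scheme $\Blow_0\A^r$ is covered by $r$ affine spaces, in each of which the exceptional divisor is a coordinate hyperplane.
So $P$ locally has a log smooth morphism to $S\times\A^1$ over $S$ whose zero fiber is $E$.
In particular, $P$ is log smooth over $S$.
Every log smooth $P$-scheme inherits such morphisms, so $E$ is an effective log Cartier divisor by Lemma \ref{nzd}.

It remains to identify $P$ with $\wt{X}$.
An $\ul{X}$-scheme on which $\ul{Z}$ becomes an effective Cartier divisor has a unique morphism to $\Blow_0\A^r$ over $\A^r$, and hence a unique morphism to $\ul{P}$ over $\ul{X}$.
Since $\ul{E}$ is an effective Cartier divisor, $\ul{P}$ is the blow-up of $\ul{X}$ along $\ul{Z}$.
As $P$ is strict over $X$, we have $P=\wt{X}$.
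\end{proof}

\end{document}
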